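\documentclass[aps,pra,reprint,amsmath,amssymb,onecolumn,notitlepage]{revtex4-1}
\usepackage{hyperref}
\DeclareMathOperator{\arcosh}{arcosh}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Frequency and waveform matching of a triply-resonant whispering-gallery mode resonator to MHz wide transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A photon pair source for a quantum repeater has to match an atomic transition in central frequency and in waveform. Triply-resonant whispering-gallery mode resonators have been matched in frequency by combining temperature with a second, static actuator [Schunk \textit{et al.}, J. Mod. Opt. \textbf{63}, 2058 (2016)], and their waveform can be improved by spectral filtering of the herald. In this theoretical paper we improve both steps. We show that a radio-frequency voltage of zero mean, which photoconductivity does not screen, can replace the static actuator. A sinusoidal drive closes all tuning gaps at $2.95$ times the pump power of an exactly phase-matched resonator. We find the best periodic drive for every voltage limit, and for this drive the factor tends to one at high voltage. Below threshold, we determine the highest atomic excitation probability that any measurement of the herald can give at a given herald rate. An interferometer with two cavities comes close to this limit. For a source $x\gg1$ times broader than the atom it leaves a mode mismatch of $0.39/x^2$, compared with $0.5/x$ for spectral filtering, and it keeps more heralds. For the published source and the cesium D1 line, the calculated mode matching is $98\,\%$, compared with $90\,\%$ with a filter and $66\,\%$ without.
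\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Many quantum repeater schemes use photon pairs of which one photon is absorbed by an atomic system while the other travels through a telecom fiber \cite{Sangouard2011}. The first photon must be centered on a transition that is only a few MHz wide. For a two-level absorber its waveform matters as well. Complete excitation requires a rising exponential \cite{Stobinska2009}, whereas the symmetric double exponential of cavity-assisted parametric down-conversion (PDC) \cite{Ou1999} gives at most $79\,\%$ \cite{Wang2011}.

Triply-resonant whispering-gallery mode resonators (WGMRs) made of lithium niobate are efficient sources of such pairs \cite{Foertsch2013,Strekalov2026}. With temperature alone they are phase matched only at discrete frequencies. Schunk \textit{et al.} \cite{Schunk2015,Schunk2016} reduced the steps to $254$\,MHz, bridged them with a movable dielectric substrate, and addressed the D1 lines of cesium and rubidium. They also identified two obstacles to electro-optic tuning. Photoconductivity screens a static field within seconds, and voltage and temperature shift the three modes in similar proportions. A recent photon--ion experiment with a WGMR source still uses a mechanical actuator, which applies stress to the resonator \cite{AirGround2026}. Leaving the frequency mismatch uncompensated lowers the pair rate and distorts the photons \cite{Averchenko2018}.

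The waveform of a heralded photon can be changed by acting on the herald only. A cavity in the herald arm reverses a one-sided exponential \cite{Srivathsan2014}, and temporal modulation followed by a frequency measurement gives arbitrary shapes at a low rate \cite{Averchenko2017}. For cavity-assisted PDC, the most efficient method we know of is a Lorentzian filter in the herald arm \cite{Averchenko2020}. To our knowledge, the best possible trade-off between herald rate and atomic excitation has not been determined.

In the first part of this paper we show that a periodic voltage compensates the frequency mismatch without shifting the mean resonance frequencies. This avoids both obstacles to electro-optic tuning and needs no moving tuning element. The principle is that of quasi-phase matching in time \cite{Bahabad2010} and of sideband coupling by frequency modulation \cite{Silveri2017}. Our contributions are its use for tuning a triply-resonant optical parametric oscillator (OPO), bounds on the deviations from a statically matched source, and the optimal drive. In the second part we solve the trade-off between herald rate and excitation over all measurements of the herald. We then give a passive device whose mode mismatch is of second order in the ratio of atomic to resonator bandwidth, while that of the Lorentzian filter is of first order. All results are analytical. The numbers we quote are evaluations of our formulas for published parameters.

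\section{Characterization of PDC in a modulated triply-resonant WGMR}
\label{sec:tuning}

\subsection{Phase matching}

In this section we derive the phase matching condition for three modes with modulated resonance frequencies.

We consider pump, signal, and idler modes ($j=\mathrm{p,s,i}$) whose azimuthal mode numbers obey $\mathrm{m_p=m_s+m_i}$. They have angular resonance frequencies $\omega_j$, bandwidths $\gamma_j$ (full width, in Hz), and amplitude decay rates $a_j=\pi\gamma_j$. The coupling ratio $\kappa_j$ is the fraction of the decay that goes into the coupler. Electrodes on the faces of the z-cut disk produce a rotationally symmetric field, which does not mix azimuthal modes. We take it to be uniform over the mode cross sections, so that a voltage $u(t)$ only shifts the resonances by $\beta_j u(t)$. In the standard input--output model \cite{Gardiner1985} the mode operators obey
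\begin{align}
\dot A_j=-\left[i\omega_j+i\beta_ju(t)+a_j\right]A_j+\frac{i}{\hbar}[H,A_j]
+\sqrt{2\kappa_ja_j}\,A_j^{\rm in}+\sqrt{2(1-\kappa_j)a_j}\,A_j^{\rm loss}\,,
\label{eq:langevin}
\end{align}
with $H=\hbar g\,(A_{\rm p}A_{\rm s}^\dagger A_{\rm i}^\dagger+{\rm h.c.})$ and $A_j^{\rm out}=\sqrt{2\kappa_ja_j}\,A_j-A_j^{\rm in}$.

For the intracavity, input, output, and loss fields alike we substitute
\begin{align}
A_j=e^{-i\omega_jt-i\beta_jV(t)}B_j\,,\qquad V(t)=\int_0^tu(t')\,\mathrm{d}t'\,.
\label{eq:frame}
\end{align}
A time-dependent phase leaves delta-correlated vacuum inputs unchanged. The $B_j$ therefore obey Eq.~\ref{eq:langevin} without the two frequency terms and with
\begin{align}
H=\hbar g\left(e^{-i\theta(t)}B_{\rm p}B_{\rm s}^\dagger B_{\rm i}^\dagger+{\rm h.c.}\right),\qquad
\theta(t)=\Lambda t+\beta V(t)\,.
\label{eq:H}
\end{align}
Here $\Lambda=\omega_{\rm p}-\omega_{\rm s}-\omega_{\rm i}$ is the frequency mismatch and $\beta=\beta_{\rm p}-\beta_{\rm s}-\beta_{\rm i}$. This step is exact for any drive and any gain.

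We give the incident pump the phase $-\omega_{\rm p}t-\beta_{\rm p}V(t)$, so that $B_{\rm p}^{\rm in}$ is constant. The pump then has its full resonant enhancement at all times. For an undepleted classical pump, $G=gB_{\rm p}$ is a constant, which we take to be positive. It is related to the pump power $P_{\rm p}$ by
\begin{align}
G^2=a_{\rm s}a_{\rm i}\,P_{\rm p}/P_0\,,
\label{eq:gain}
\end{align}
where $P_0$ is the threshold of the unmodulated resonator at exact phase matching.

Let $u$ have zero mean and the period $2\pi/|\Lambda|$. Then the coupling in Eq.~\ref{eq:H} is periodic:
\begin{align}
e^{-i\theta(t)}=\sum_nc_ne^{-in\Lambda t}\,,\qquad\sum_n|c_n|^2=1\,,\qquad\eta\equiv|c_0|^2\,.
\label{eq:fourier}
\end{align}
The term $n=0$ is the coupling of an exactly phase-matched resonator pumped with the power $\eta P_{\rm p}$. We call $\eta$ the matching efficiency. The effect of the other terms is bounded in Secs.~\ref{sec:threshold} and \ref{sec:pairs}. For the sinusoidal drive $\beta u=-K\Lambda\cos\Lambda t$ we have $\theta=\Lambda t-K\sin\Lambda t$ and
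\begin{align}
\eta=J_1^2(K)\,,
\label{eq:bessel}
\end{align}
with the maximum $\eta=0.339=1/2.95$ at $K=1.84$. This value depends neither on the mismatch nor on the bandwidths.

\subsection{Proposed scheme}

In this section we describe the additions that the setup of Ref.~\cite{Schunk2016} would need.

A radio-frequency (RF) generator drives the electrodes and a phase modulator in the pump beam. By Eq.~\ref{eq:frame}, the emitted signal and idler carry the known phases $-\beta_{\rm s,i}V(t)$. Phase modulators driven by the same generator remove these phases exactly, at the price of their insertion loss. We assume below that this is done.

For estimates we use the tuning rates measured in Ref.~\cite{Schunk2016} on a disk of $0.5$\,mm thickness. They are $39.5$\,MHz/V for the pump at $532$\,nm and $5.8$\,MHz/V for ordinary polarization at $1064$\,nm. Scaling the latter with optical frequency gives $6.9$\,MHz/V for the signal at $895$\,nm and $4.7$\,MHz/V for the idler at $1312$\,nm. Hence $|\beta|/2\pi\approx28$\,MHz/V. At $K=1.84$ the modulation indices $K\beta_j/\beta$ of pump, signal, and idler are $2.6$, $0.46$, and $0.31$. Even without a modulator in the signal arm, the fraction $J_0^2(0.46)=0.90$ of the phase-matched signal stays in the carrier.

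Screening can be described by a relaxation time $\tau_{\rm d}$. The effective voltage $u$ then follows the applied voltage $U$ according to
\begin{align}
\dot u+u/\tau_{\rm d}=\dot U\,.
\end{align}
A constant $U$ has no lasting effect. In contrast, every periodic $u$ of zero mean is produced exactly by the periodic voltage $U=u+V/\tau_{\rm d}$. For $\tau_{\rm d}\sim1$\,s \cite{Schunk2016} and periods of a few ns, the second term is below $10^{-8}$ of the amplitude of the first.

\subsection{Selecting mode triplets by temperature}

In this section we show that the scheme leaves no tuning gaps.

First, the temperature is set so that a signal mode coincides with the atomic line. The drive does not move this resonance, because $u$ has zero mean. The ratio of electro-optic to thermal tuning rates therefore plays no role, and only $\beta\neq0$ is needed.

At this temperature the triplets $(\mathrm{m_p}+k,\mathrm{m_s},\mathrm{m_i}+k)$ have the mismatches
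\begin{align}
\Lambda_k=\Lambda_0-2\pi kD\,,
\end{align}
where $D$ is the difference of the idler and pump free spectral ranges. We treat $D$ as constant near the zero of $\Lambda_k$. The free spectral ranges of about $8.4$\,GHz and $7.8$\,GHz \cite{Schunk2015,Schunk2016} give $D\approx0.6$\,GHz. The magnitudes of the two mismatches on either side of zero add up to $2\pi D$, so the larger one obeys
\begin{align}
D/2\leq|\Lambda|/2\pi\leq D\,.
\label{eq:octave}
\end{align}
We pump this triplet and set the drive frequency to $|\Lambda|/2\pi$. One RF octave, here $0.3$ to $0.6$\,GHz, thus serves every signal frequency and keeps the sidebands well outside the resonances. The sinusoidal drive needs an amplitude $1.84\,|\Lambda/\beta|$ of about $20$ to $40$\,V. The pump laser needs essentially the same range as for the fine steps of Ref.~\cite{Schunk2015}.

Without a drive and without a second actuator, undistorted photons are obtained by detuning the pump laser from its mode by up to $D/2$. This raises the required power by a factor of up to $1+(D/\gamma_{\rm p})^2\approx460$ for the critically coupled bandwidth $\gamma_{\rm p}=28$\,MHz \cite{Schunk2016}. A separate pump coupler \cite{Sedlmeir2017} with coupling rate $\gamma_{\rm p}'$ reduces the worst-case factor to
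\begin{align}
\frac{(\gamma_{\rm p}'+\gamma_{\rm p}'')^2+D^2}{4\gamma_{\rm p}'\gamma_{\rm p}''}\geq\frac{D}{2\gamma_{\rm p}''}\approx21\,,
\end{align}
where $\gamma_{\rm p}''=14$\,MHz is the loss rate. Both factors grow with the quality factor of the resonator, whereas the factor $2.95$ does not.

\subsection{Continuous tuning at a limited voltage}

In this section we find the drive with the highest matching efficiency.

We admit every $u$ with zero mean and $|\beta u|\leq K|\Lambda|$ whose period is an integer multiple of $2\pi/|\Lambda|$. As before, $c_0$ is the time average of $e^{-i\theta}$. The maximum over these drives is
\begin{align}
\sqrt{\eta_{\max}}=
\begin{cases}
\dfrac{2K\cos(\pi K/2)}{\pi(1-K^2)} & \quad K<1\\[3mm]
\dfrac{K}{K+1} & \quad K\geq1\,.
\end{cases}
\label{eq:etamax}
\end{align}

For the proof we take $\Lambda>0$, since the other sign follows from $\theta\to-\theta$. We add a constant to $\theta$ so that $\sqrt\eta=\langle\cos\theta\rangle$, where the brackets denote the time average. The voltage limit reads $1-K\leq\dot\theta/\Lambda\leq1+K$. In one period, $\theta$ advances by a multiple of $2\pi$ at the mean rate $\Lambda$. Every continuous $2\pi$-periodic function $h$ therefore satisfies
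\begin{align}
\left\langle h(\theta)\,\dot\theta/\Lambda\right\rangle=\frac{1}{2\pi}\int_{-\pi}^{\pi}h(\theta)\,\mathrm{d}\theta\,.
\label{eq:winding}
\end{align}

For $K\geq1$ we choose $h=1-\cos\theta\geq0$. Equation~\ref{eq:winding} gives $1\leq(1+K)(1-\sqrt\eta)$, which is the stated bound. Equality holds if $\theta$ rests at zero ($\beta u=-\Lambda$) for the fraction $K/(K+1)$ of the period and then runs through $2\pi$ at full speed ($\beta u=K\Lambda$). This drive has zero mean. It is the serrodyne waveform with finite flyback time \cite{Cumming1957}, which is thus optimal in this range.

For $K<1$ we set $\alpha=\pi(1-K)/2$ and choose
\begin{align}
h(\theta)=(\cos\theta-\cos\alpha)\times
\begin{cases}
1/(1-K) & \quad\cos\theta\geq\cos\alpha\\
1/(1+K) & \quad\cos\theta<\cos\alpha\,.
\end{cases}
\end{align}
In both cases the voltage limit implies $\cos\theta-\cos\alpha\leq h\,\dot\theta/\Lambda$. Averaging and using Eq.~\ref{eq:winding}, we obtain
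\begin{align}
\sqrt\eta\leq\cos\alpha+\frac1\pi\left[\frac{\sin\alpha-\alpha\cos\alpha}{1-K}-\frac{\sin\alpha+(\pi-\alpha)\cos\alpha}{1+K}\right]
=\frac{2K\sin\alpha}{\pi(1-K^2)}\,,
\end{align}
because $\alpha/(1-K)=(\pi-\alpha)/(1+K)=\pi/2$. With $\sin\alpha=\cos(\pi K/2)$ this is the stated bound. For the symmetric square wave $\beta u=\mp K\Lambda$, the phase crosses $[-\alpha,\alpha]$ at the lowest speed and the rest of the circle at the highest. Equality then holds at all times, which completes the proof.

Equation~\ref{eq:etamax} gives $\eta_{\max}=0.25$, $0.42$, and $0.83$ for $K=1$, $1.84$, and $10$, and it tends to one for large $K$. Screening could also be evaded by switching a bias slowly compared with the ring down time. For $K\geq1$ this yields the mean efficiency $K/(K+1)$. However, the source is then off for part of the time, and the bias shifts the signal, so the second obstacle of Ref.~\cite{Schunk2016} remains.

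\section{Applications to narrowband atomic systems}

\subsection{Reaching the OPO threshold}
\label{sec:threshold}

In this section we bound the effect of the terms $n\neq0$ on the onset of oscillation, without expanding in the gain.

The vector $z=(\langle B_{\rm s}\rangle,\langle B_{\rm i}^\dagger\rangle)^{\sf T}$ of expectation values obeys $\dot z=(X+G\dot W)z$ with the Hermitian matrices
\begin{align}
X=\begin{pmatrix}-a_{\rm s}&-iGc_0\\ iGc_0^*&-a_{\rm i}\end{pmatrix},\qquad
W=\begin{pmatrix}0&-iw\\ iw^*&0\end{pmatrix},\qquad
w(t)=\sum_{n\neq0}\frac{c_ne^{-in\Lambda t}}{-in\Lambda}\,.
\end{align}
The eigenvalues of $X$ are $-\bar a\pm\sigma$, where $\bar a=(a_{\rm s}+a_{\rm i})/2$ and $\sigma^2=(a_{\rm s}-a_{\rm i})^2/4+\eta G^2$. The Cauchy--Schwarz inequality gives $\|W\|\leq\pi/(\sqrt3|\Lambda|)<2/|\Lambda|$, and $\|\dot W\|=|e^{-i\theta}-c_0|\leq2$. For $2G<|\Lambda|$ the substitution $z=(1+GW)y$ leads to $\dot y=(X+E)y$ with
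\begin{align}
E=G(1+GW)^{-1}\left([X,W]+G\dot WW\right),\qquad
\|E\|\leq\epsilon\equiv\frac{4G(\sigma+G)}{|\Lambda|-2G}\,.
\end{align}
Hence $\mathrm{d}|y|^2/\mathrm{d}t\leq2(\sigma+\epsilon-\bar a)|y|^2$, and all solutions decay if $\sigma+\epsilon<\bar a$.

Conversely, let $y_\pm$ be the components of $y$ along the eigenvectors of $X$, and let $Q=|y_+|^2-|y_-|^2\leq|y|^2$. If $\sigma-\epsilon>\bar a$, then
\begin{align}
\dot Q\geq-2\bar aQ+2(\sigma-\epsilon)|y|^2\geq2(\sigma-\epsilon-\bar a)Q\,,
\end{align}
and any solution with $Q(0)>0$ grows exponentially. The threshold therefore satisfies $|\sigma-\bar a|\leq\epsilon$. Since $\sigma=\bar a$ is equivalent to $\eta G^2=a_{\rm s}a_{\rm i}$, Eq.~\ref{eq:gain} gives
\begin{align}
P_{\rm th}=\frac{P_0}{\eta}\left[1+O\!\left(\bar a/|\Lambda|\right)\right]
\end{align}
at fixed $\eta>0$ and fixed $a_{\rm s}/a_{\rm i}$.

\subsection{Photon pairs below the OPO threshold}
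\label{sec:pairs}

In this section we compare the emitted pairs with those of a statically matched resonator.

To first order in $G$, a pair created at time $t$ decays freely from the two modes (cf. Ref.~\cite{Averchenko2018}). With $t_{\rm m}=\min(t_{\rm s},t_{\rm i})$, the amplitude for detection at the times $t_{\rm s}$ and $t_{\rm i}$ is
\begin{align}
\Psi(t_{\rm s},t_{\rm i})&\propto G\int_{-\infty}^{t_{\rm m}}e^{-i\theta(t)}e^{-a_{\rm s}(t_{\rm s}-t)-a_{\rm i}(t_{\rm i}-t)}\,\mathrm{d}t\nonumber\\
&=\frac{G\,e^{-a_{\rm s}(t_{\rm s}-t_{\rm m})-a_{\rm i}(t_{\rm i}-t_{\rm m})}}{a_{\rm s}+a_{\rm i}}\sum_n\frac{c_ne^{-in\Lambda t_{\rm m}}}{1-in\Delta}\,,
\label{eq:biphoton}
\end{align}
where $\Delta=\Lambda/(a_{\rm s}+a_{\rm i})$ is the normalized mismatch. The term $n=0$ is exactly $c_0$ times the amplitude of the statically matched source. Terms with different $n$ have different sum frequencies and do not interfere in an average over the RF period. The averaged signal--idler correlation thus has exactly its static shape. The ratio of the number of sideband pairs ($n\neq0$) to that of phase-matched pairs is
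\begin{align}
\zeta=\frac1\eta\sum_{n\neq0}\frac{|c_n|^2}{1+n^2\Delta^2}\leq\frac{1-\eta}{\eta\,(1+\Delta^2)}\,.
\label{eq:zeta}
\end{align}
For the sinusoidal drive and the worst case of Eq.~\ref{eq:octave}, this bound is $0.1\,\%$ at $\gamma_{\rm s,i}=6.6$\,MHz and $1.0\,\%$ at $21.5$\,MHz, two bandwidths reported in Ref.~\cite{Schunk2016}. A triplet with larger $|\Lambda|$ lowers it further. The escape probabilities $\kappa_{\rm s,i}$ are unchanged.

At particular drive frequencies a neighboring signal--idler pair is phase matched as well. Its photons are at least one free spectral range away, so an etalon in the herald arm rejects them. With an undepleted pump they do not affect the wanted pair.

\subsection{Limit on the heralded excitation of an atom}
\label{sec:limit}

In this section we determine the best waveform matching that any measurement of the idler can achieve. The results apply to any continuously pumped source at low gain, however it is tuned.

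A two-level atom at rest with linewidth $\gamma_{\rm at}$ has the amplitude decay rate $b=\pi\gamma_{\rm at}$. A single photon with waveform $\varphi$ leaves it excited at time $t_0$ with a probability proportional to $|\langle f_{t_0}|\varphi\rangle|^2$, where $f_{t_0}(t)=\sqrt{2b}\,e^{b(t-t_0)}$ for $t<t_0$ and $f_{t_0}(t)=0$ otherwise \cite{Stobinska2009,Wang2011}. We write $\varphi(t)=\int\tilde\varphi(\omega)e^{-i\omega t}\mathrm{d}\omega/\sqrt{2\pi}$, where $\omega$ is the detuning from the atom. Then
\begin{align}
\tilde f_0(\omega)=\frac{\sqrt{b/\pi}}{b+i\omega}\,,\qquad L(\omega)\equiv|\tilde f_{t_0}(\omega)|^2=\frac{b/\pi}{b^2+\omega^2}\,.
\end{align}
Let $\psi(t)$ be the normalized signal waveform heralded by direct detection of the idler at $t=0$. The signal spectrum is $S=|\tilde\psi|^2$.

A general measurement of the idler accepts a fraction $r$ of the pairs. Each accepted outcome $k$ prepares an unnormalized signal state $\varphi_k$ and announces a time $t_k$ at which the atom is read out. Mixed states are included by splitting them into pure components, and a continuous pump is understood as the limit of long pulses. We define the mode matching
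\begin{align}
M=\frac1r\sum_k|\langle f_{t_k}|\varphi_k\rangle|^2\,,\qquad r=\sum_k\langle\varphi_k|\varphi_k\rangle\,.
\end{align}
The excitation probability per herald is $\kappa_{\rm s}\xi M$, where $\xi$ accounts for transmission and spatial overlap with the atomic dipole. The factor $\kappa_{\rm s}\xi$ is common to all schemes compared below.

The supremum of $M$ over all measurements with a given $r$ is
\begin{align}
M_{\max}(r)=\frac1r\left(\int\sqrt{L\,s_*}\,\mathrm{d}\omega\right)^2,\qquad s_*(\omega)=\min\left[S(\omega),\mu L(\omega)\right],
\label{eq:limit}
\end{align}
where $\mu$ is fixed by $\int s_*\,\mathrm{d}\omega=r$, and $s_*=S$ for $r=1$. Such a $\mu$ exists because the integral rises continuously from $0$ to $1$ with $\mu$. We prove Eq.~\ref{eq:limit} in three steps.

First, let $s=\sum_k|\tilde\varphi_k|^2$ be the spectrum of the accepted photons. A measurement of the idler does not change the unconditional state of the signal. Hence $0\leq s\leq S$, and $\int s\,\mathrm{d}\omega=r$. The Cauchy--Schwarz inequality on the support of $s$ gives
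\begin{align}
|\langle f_{t_k}|\varphi_k\rangle|^2\leq\left(\int\sqrt L\,|\tilde\varphi_k|\,\mathrm{d}\omega\right)^2
\leq\int\sqrt{Ls}\,\mathrm{d}\omega\int\sqrt{L/s}\;|\tilde\varphi_k|^2\,\mathrm{d}\omega\,.
\end{align}
Summing over $k$ yields $rM\leq(\int\sqrt{Ls}\,\mathrm{d}\omega)^2$. This step is a form of the known bound of a quantum fidelity by a classical overlap \cite{Fuchs1995}.

Second, at each frequency the function $\sqrt{Ls}-s/(2\sqrt\mu)$ is concave in $s$ and largest at $s=\mu L$. On the interval $[0,S]$ it is therefore largest at $s_*$. Integrating and using $\int s\,\mathrm{d}\omega=\int s_*\,\mathrm{d}\omega$, we find $\int\sqrt{Ls}\,\mathrm{d}\omega\leq\int\sqrt{Ls_*}\,\mathrm{d}\omega$. This proves the upper bound.

Third, a passive idler filter with impulse response $\chi(t)$, followed by a photon counter, heralds
\begin{align}
\tilde\varphi(\omega)=F(\omega)\,\tilde\psi(\omega)\,,\qquad F(\omega)=\int\chi(t)e^{-i\omega t}\,\mathrm{d}t\,,\qquad|F|\leq1\,.
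\label{eq:filter}
\end{align}
Here $F(\omega)$ is the transmission at the idler detuning $-\omega$. The choice $F_*=\sqrt{s_*/S}\,\exp(i\arg\tilde f_0-i\arg\tilde\psi)$ attains Eq.~\ref{eq:limit}, but it need not be causal. We therefore convolve it with a Fej\'er kernel, which is non-negative, has unit area, and has a Fourier transform that vanishes for $|t|>T$. The resulting filter is passive, and it is causal after a delay $T$, which only shifts the announced time. For $T\to\infty$ it converges to $F_*$ almost everywhere. By dominated convergence, $r$ and $M$ converge too. This completes the proof.

We now take equal bandwidths $a_{\rm s}=a_{\rm i}=a$ and define $x=a/b>1$. Equation~\ref{eq:biphoton} with $n=0$ gives
\begin{align}
\psi(t)=\sqrt a\,e^{-a|t|}\,,\qquad\tilde\psi(\omega)=\frac{\sqrt{2a^3/\pi}}{a^2+\omega^2}\,.
\label{eq:psi}
\end{align}
The integrals in Eq.~\ref{eq:limit} are then elementary, with
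\begin{align}
\int\frac{\mathrm{d}\omega}{(a^2+\omega^2)\sqrt{b^2+\omega^2}}=\frac{1}{a\sqrt{a^2-b^2}}\artanh\frac{\omega\sqrt{a^2-b^2}}{a\sqrt{b^2+\omega^2}}\,.
\end{align}
If no herald is discarded, we obtain
\begin{align}
M_{\max}(1)=\frac{8x\,(\arcosh x)^2}{\pi^2(x^2-1)}\,,
\label{eq:fullrate}
\end{align}
which reaches $0.948$ at $x\approx2.6$.

For $\mu\leq S(0)/L(0)=2/x$, the condition $\mu L\leq S$ is quadratic in $\omega^2$ and holds on a single interval $|\omega|\leq\omega_{\rm c}$. At $\mu=2/x$ and $x^2>2$ we have $\omega_{\rm c}=bx\sqrt{x^2-2}$. For $x\gg1$ and $\mu\simeq2/x$, the weight of $L$ outside this interval is $q\simeq2/(\pi x^2)$, and there $S\simeq\mu L\,\omega_{\rm c}^2/\omega^2$. To first order in $q$, this gives $\int\sqrt{Ls_*}\,\mathrm{d}\omega=\sqrt\mu\,(1-q/2)$ and $r=\mu(1-2q/3)$. Therefore
\begin{align}
1-M_{\max}\simeq\frac q3\simeq\frac{2}{3\pi x^2}\qquad\text{at}\quad r\simeq\frac2x\,.
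\label{eq:asymptote}
\end{align}

\subsection{Waveform matching with cavities in the herald arm}

In this section we approach the limit with one or two cavities. We first evaluate the two known schemes for comparison.

Without a filter, the overlap at $t_0\geq0$ is $\sqrt{2ab}\,[2ae^{-bt_0}/(a^2-b^2)-e^{-at_0}/(a-b)]$. It is largest at $e^{-(a-b)t_0}=2b/(a+b)$, so that
\begin{align}
r=1\,,\qquad M=2x\left(\frac{2}{1+x}\right)^{2x/(x-1)}.
\label{eq:bare}
\end{align}
The maximum of $0.79$ at $x\approx1.8$ agrees with Ref.~\cite{Wang2011}. The Lorentzian filter of Ref.~\cite{Averchenko2020}, matched to the atom, has $F=b/(b+i\omega)$. The overlap is largest at $t_0=0$, where it equals $\sqrt{2ab}/(a+b)$. Together with $r=\int|F|^2S\,\mathrm{d}\omega$ this gives
\begin{align}
r=\frac{2x+1}{(x+1)^2}\,,\qquad M=\frac{2x}{2x+1}\,.
\label{eq:lorentz}
\end{align}

A lossless one-sided cavity with amplitude decay rate $\lambda$ has the reflection coefficient $C_\lambda=(\lambda-i\omega)/(\lambda+i\omega)$. Applying the method of Ref.~\cite{Srivathsan2014} to the double exponential, we choose $F=C_a$. The heralded waveform is $2a^{3/2}|t|e^{at}$ for $t<0$ and zero afterwards. Its overlap at $t_0\leq0$ is $\sqrt{8a^3b}\,e^{at_0}[|t_0|/(a+b)+1/(a+b)^2]$, which is largest at $|t_0|=b/[a(a+b)]$. Hence
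\begin{align}
r=1\,,\qquad M=\frac{8x}{(1+x)^2}\,e^{-2/(1+x)}\,.
\label{eq:allpass}
\end{align}
At $x=1+\sqrt2$ this is $0.922$, which is most of the way from $0.79$ to the limit of $0.948$ at full rate.

A high escape probability requires over-coupling and hence a larger $x$. For this case we place one cavity in each arm of a balanced Mach--Zehnder interferometer, an architecture known from optical filter design \cite{Madsen1998}. We choose the decay rates $b$ and $d=a^2/b$. The transmission to one output port is
\begin{align}
F=\frac{C_b+C_d}{2}=\frac{a^2+\omega^2}{(b+i\omega)(d+i\omega)}\,.
\label{eq:mzi}
\end{align}
The numerator cancels the response of the WGMR in Eq.~\ref{eq:psi} exactly. The heralded waveform is
\begin{align}
\varphi(t)=\frac{2a^{3/2}}{d-b}
\begin{cases}
e^{bt}-e^{dt} & \quad t<0\\
0 & \quad t\geq0\,.
\end{cases}
\label{eq:shaped}
\end{align}
This is the desired rising exponential with an edge of duration $1/d$. The edge left by the Lorentzian filter has the duration $1/a$, which is $x$ times longer.

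The squared norm of Eq.~\ref{eq:shaped} is $r=2a/(b+d)$. For $t_0\leq0$ the overlap is
\begin{align}
\langle f_{t_0}|\varphi\rangle=\frac{\sqrt{8a^3b}}{d-b}\left(\frac{e^{bt_0}}{2b}-\frac{e^{dt_0}}{b+d}\right).
\label{eq:overlap}
\end{align}
It is largest at $e^{(d-b)t_0}=(b+d)/(2d)$, where its square equals $(2a/d)\,e^{2bt_0}$. With $d/b=x^2$ we arrive at
\begin{align}
r=\frac{2x}{1+x^2}\,,\qquad
M=\left(1+x^{-2}\right)\left(\frac{1+x^{-2}}{2}\right)^{2/(x^2-1)}=1-\frac{2\ln2-1}{x^2}+O(x^{-4})\,.
\label{eq:result}
\end{align}
This herald fraction exceeds that of Eq.~\ref{eq:lorentz} for all $x>1$, since the comparison reduces to $3x^2>1$. Setting $t_0=0$ in Eq.~\ref{eq:overlap} shows that $M\geq x^2/(x^2+1)$, which exceeds Eq.~\ref{eq:lorentz} for all $x>2$. In this range the interferometer is thus better than the Lorentzian filter in both rate and mode matching. By Eq.~\ref{eq:asymptote}, no measurement with the same herald fraction can lower its mismatch at large $x$ by more than the factor $3\pi(2\ln2-1)/2=1.82$.

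Unequal bandwidths with $a_{\rm s},a_{\rm i}>b$ require only a different splitting ratio. In this case Eq.~\ref{eq:biphoton} gives
\begin{align}
\tilde\psi=\frac{\sqrt{a_{\rm s}a_{\rm i}(a_{\rm s}+a_{\rm i})/\pi}}{a_{\rm s}a_{\rm i}+\omega^2+i\omega(a_{\rm s}-a_{\rm i})}\,.
\end{align}
An interferometer with two beam splitters of transmittance $\mathcal T$ has $F=\mathcal TC_b+(1-\mathcal T)C_d$, whose numerator is $bd+\omega^2+i\omega(1-2\mathcal T)(d-b)$. The cancellation is again exact for $d=a_{\rm s}a_{\rm i}/b$ and $(1-2\mathcal T)(d-b)=a_{\rm s}-a_{\rm i}$. A solution $0<\mathcal T<1$ exists because $b<a_{\rm s},a_{\rm i}<d$. Then $r=(a_{\rm s}+a_{\rm i})/(b+d)$, and $M$ is given by Eq.~\ref{eq:result} with $x^2=a_{\rm s}a_{\rm i}/b^2$.

\begin{table}[htb]
\caption{Calculated herald fraction $r$ and mode matching $M$. The ratio $x=4.7$ corresponds to the bandwidth of $21.5$\,MHz in Ref.~\cite{Schunk2016} and the cesium D1 linewidth of $4.58$\,MHz. At $x=10$ the Lorentzian filter has the heralding probability $0.17$ quoted in Ref.~\cite{Averchenko2020}.}
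\label{tab:compare}
\begin{ruledtabular}
\begin{tabular}{lcccc}
 & \multicolumn{2}{c}{$x=4.7$} & \multicolumn{2}{c}{$x=10$}\\
Herald arm & $r$ & $M$ & $r$ & $M$\\
\hline
Direct detection as in Ref.~\cite{Schunk2016}, Eq.~\ref{eq:bare} & 1 & 0.657 & 1 & 0.453\\
One cavity, Eq.~\ref{eq:allpass} & 1 & 0.815 & 1 & 0.551\\
Limit at full rate, Eq.~\ref{eq:fullrate} & 1 & 0.898 & 1 & 0.734\\
\hline
Lorentzian filter as in Ref.~\cite{Averchenko2020}, Eq.~\ref{eq:lorentz} & 0.320 & 0.904 & 0.174 & 0.952\\
Interferometer, Eq.~\ref{eq:result} & 0.407 & 0.983 & 0.198 & 0.996\\
Limit at $\mu=2/x$, Eq.~\ref{eq:limit} & 0.417 & 0.990 & 0.199 & 0.998\\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:compare} compares the schemes. For the cesium example the two cavities have bandwidths of $4.58$\,MHz and $101$\,MHz, and the mismatch falls from $9.6\,\%$ with the Lorentzian filter to $1.7\,\%$. To reach $M=0.99$, the Lorentzian filter needs $x\approx50$ and keeps $4\,\%$ of the heralds. The interferometer needs $x\approx6.2$ and keeps $31\,\%$. Since the best readout time precedes the herald, the signal has to be delayed in a fiber if the atom is to be acted on in real time.

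If the source is tuned as in Sec.~\ref{sec:tuning}, the sideband pairs add at most $\zeta/r$ heralds per phase-matched herald. Behind a time-independent filter they do not interfere with the phase-matched pairs on average. They therefore reduce $M$ to no less than $M/(1+\zeta/r)$, with $\zeta$ bounded by Eq.~\ref{eq:zeta}.

\section{Conclusion}

We have shown that a triply-resonant WGMR can be tuned without gaps by temperature and an RF voltage of zero mean. The method needs neither a static field nor a movable tuning element. Apart from a bounded sideband fraction, it delivers the photon pairs of an exactly phase-matched resonator. Its costs relative to a static actuator are the phase modulators and a factor $1/\eta$ in pump power, whose smallest value at a given voltage follows from Eq.~\ref{eq:etamax}. We have also found the exact trade-off between herald rate and atomic excitation, Eq.~\ref{eq:limit}. The interferometer of Eq.~\ref{eq:mzi} has the same scaling as this limit and lowers the mode mismatch of spectral filtering from first to second order in the bandwidth ratio.

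Neither scheme has been tested experimentally. Our voltage estimates use tuning rates measured at low frequency, and RF heating and piezoelectric resonances of the disk are not modeled. The waveform results assume single pairs, an atom at rest, and lossless, stabilized cavities. The limit does not cover active reshaping of the signal or memories driven by shaped control fields. Future work may extend it to finite gain, where multiple pairs restrict the usable herald rate, and may apply the RF tuning to integrated resonators, whose smaller electrode spacing increases the tuning rate per volt.

\end{document}
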